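\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\renewcommand{\d}{{\rm d}}
\newcommand{\e}{{\rm e}}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\1}{\mathbf 1}
\newcommand{\Leb}{\operatorname{Leb}}
\newcommand{\ph}{\varphi}

\begin{document}
\title[The thickest point of a transient path]{The thickest point of transient Brownian motion and stable processes: limit law and integral test}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{quote}{\small {\bf Abstract:}
We consider the largest amount of time that Brownian motion in $\R^d$, $d\geq3$, spends in a ball of radius $\eps$. Its leading order was found by Dembo, Peres, Rosen and Zeitouni \cite{DPRZ00}, in answer to a question of Taylor. We determine the limit law. The centering contains a term $\frac d2\log\log\frac1\eps$ that has no counterpart for random walks, the fluctuations are Gumbel with an explicit constant, and the thickest point is asymptotically a sample from the occupation measure. We also characterize the almost sure upper functions by an integral test. The results hold for every transient isotropic stable process, and the second-order term changes at stability index one. The proofs rest on exponential estimates for the occupation time, as a function of the center and the radius of the ball, given that one ball is thick.}
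\end{quote}

\section{Introduction and main results}

\noindent In dimension three or more, a Brownian path spends time of order $\eps^2$ in the ball of radius $\eps$ around one of its typical points. Around exceptional points, called \emph{thick}, this time is larger by a factor $\log\frac1\eps$. The maximum over all centers is the uniform modulus of the occupation measure. It plays the role that L\'evy's modulus plays for the path, and Taylor \cite{T74} asked for its asymptotics in 1974. For L\'evy's modulus an exact integral test has been available since the work of Chung, Erd\H os and Sirao \cite{CES59}. For the occupation measure only the leading term has been known, as far as we are aware. This paper gives both the limit law and the integral test.

The setting is fixed in Section~\ref{s-model} and earlier work is discussed in Section~\ref{s-known}. Section~\ref{s-res} contains the results, and Section~\ref{s-rev} recalls two classical tools.

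\subsection{The maximal occupation measure}\label{s-model}

Let $0<\beta\leq2$ and $d>\beta$. Under $\P_z$, let $X$ be the isotropic stable process in $\R^d$ started at $z$, normalized by $\E\,\e^{i\xi\cdot X_t}=\e^{-t|\xi|^\beta/2}$, where $\P=\P_0$. It is transient, and for $\beta=2$ it is standard Brownian motion. Its Green function is
$$
G(x)=\frac{2^{1-\beta}\,\Gamma(\frac{d-\beta}2)}{\pi^{d/2}\,\Gamma(\frac\beta2)}\,|x|^{\beta-d},
$$
and $Gg$ stands for $G\star g$. For a time interval $J$ put $\mu_J=\int_J\delta_{X_s}\,\d s$, and write $\mu_t=\mu_{[0,t]}$. With $B(x,r)$ denoting the open ball, our object is
$$
M_\eps=\sup_{x\in\R^d}\mu_1\big(B(x,\eps)\big).
$$

Let $B=B(0,1)$ and $f=\1_B$. On $L^2(B)$ the operator $G$ is compact and symmetric, with a strictly positive kernel. Its largest eigenvalue $1/\theta$ is therefore simple. The positive eigenfunction extends to $\R^d$ by
\begin{equation}\label{phi}
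\ph=\theta\,G(f\ph),\qquad \int_B\ph^2=1;\qquad\text{we put}\quad c_\ph=\int_B\ph .
\end{equation}
Iterating Young's inequality shows that $\ph$ is bounded. It is continuous, radial and comparable to $(1+|x|)^{\beta-d}$. We write $\ph(r)$ for its value at radius $r$. For Brownian motion $\theta=q_d^2/2$, where $q_d$ is the first positive zero of the Bessel function $J_{d/2-2}$, see \cite{CT62}.

\subsection{Known results}\label{s-known}

For Brownian motion and a fixed center, the law of the iterated logarithm for $\mu_\infty(B(0,\eps))$ is due to Ciesielski and Taylor \cite{CT62}, and integral tests to Gruet and Shi \cite{GS96}. Taylor's question was answered by Dembo, Peres, Rosen and Zeitouni, for Brownian motion in \cite{DPRZ00} and for stable processes in \cite{DPRZ99}. They proved that
\begin{equation}\label{dprz}
\lim_{\eps\to0}\ \sup_{|x|\leq1}\frac{\mu_\infty(B(x,\eps))}{\eps^\beta\log(1/\eps)}=\frac\beta\theta\qquad\text{almost surely,}
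\end{equation}
and they computed the dimension spectrum of the thick points. First-order results for the translates of a finite set and transient random walks are in \cite{CFRRS05}.

Finer results exist in two neighboring situations. For planar Brownian motion, which is recurrent, Rosen \cite{R23} proved tightness of the suitably centered maximum. For simple random walk in $\Z^d$, $d\geq3$, Jego \cite{J20} showed that the largest local times behave like the extremes of independent variables and obtained a Gumbel law; Li and Zheng \cite{LZ26} study the corresponding large deviations.

On the lattice a very thick site has no equally thick neighbor, so the problem reduces to the tail at a single site. In the continuum, thick balls come in clusters. One needs the size and the shape of such a cluster, which an exponential rate such as \eqref{dprz} does not reveal.

\subsection{Our results: Gumbel law, integral test and the profile of a thick point}\label{s-res}

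Put $\alpha=\min\{2,1+\beta\}$ and
$$
\omega(r)=\begin{cases}r,&\beta>1,\\ r\log(\e+1/r),&\beta=1,\\ r^\beta,&\beta<1,\end{cases}
\qquad\quad
k=\begin{cases}-\ph'(1)/\ph(1),&\beta>1,\\ 2\theta/\pi,&\beta=1,\\ \theta/\big(\Gamma(1+\beta)\cos\frac{\pi\beta}2\big),&\beta<1.\end{cases}
$$
Let $\kappa(r)=r\omega(r)$, and define $a_u$ by $u\kappa(a_u)=1$. In the three cases,
$$
a_u=u^{-1/2},\qquad a_u\sim(\tfrac12u\log u)^{-1/2},\qquad a_u=u^{-1/(1+\beta)}.
$$
Let $\mathsf B$ be the continuous centered Gaussian field on $\R^d$ with $\mathsf B(0)=0$ and $\operatorname{Var}(\mathsf B(h)-\mathsf B(h'))=|h-h'|^\alpha$. Let $\mathsf E$ be an independent standard exponential variable. Then
$$
\mathcal H=\E\Big[\Leb\big\{h\in\R^d\colon \mathsf E+\sqrt2\,\mathsf B(h)-|h|^\alpha>0\big\}^{-1}\Big]
$$
is Pickands' constant \cite{P69}, in the form given by Berman \cite{B92} and Aldous \cite{A89}. For $\beta\geq1$ it equals $\pi^{-d/2}$: the field $\mathsf B$ is then linear, and the set is a ball whose squared radius is Gamma$(1+\frac d2)$ distributed. With $\langle\cdot\rangle$ denoting the average over unit vectors $n$, put
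\begin{equation}\label{const}
b=\frac{2\beta k}\alpha\big\langle|n_1|^\alpha\big\rangle,\qquad K=\theta c_\ph^2(\theta b)^{d/\alpha}\mathcal H,\qquad \lambda(u)=Ka_u^{-d}\e^{-\theta u}.
\end{equation}
Finally, fix $N=3+\beta/(d-\beta)$. Our first theorem identifies $\lambda(u)$ as the rate at which the path produces unit balls with occupation time above $u$.

\begin{theorem}\label{t-tail}
We have $0<K<\infty$, and as $u\to\infty$, uniformly in $T\geq u^N$,
$$
\P\Big\{\sup_{x\in\R^d}\mu_T(B(x,1))>u\Big\}=(1+o(1))\big(1-\e^{-T\lambda(u)}\big).
$$
\end{theorem}

For $D\subset\R^d$ and $s_\eps=\frac\beta\theta\log\frac1\eps$, define
$$
\zeta_\eps(D)=\theta\eps^{-\beta}\sup_{x\in D}\mu_1(B(x,\eps))-\beta\log\tfrac1\eps-\log\big(Ka_{s_\eps}^{-d}\big).
$$

\begin{theorem}\label{t-law}
Let $D_1,\dots,D_l$ be disjoint Borel sets whose boundaries have Lebesgue measure zero. As $\eps\to0$,
$$
\big((X_t)_{t\leq1},\ (\zeta_\eps(D_i))_{i\leq l}\big)\ \Longrightarrow\ \big((X_t)_{t\leq1},\ (\Xi_i+\log\mu_1(D_i))_{i\leq l}\big)
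$$
in the product of the Skorokhod space and $[-\infty,\infty)^l$. Here the $\Xi_i$ are independent of each other and of $X$, with $\P\{\Xi_i\leq y\}=\exp(-\e^{-y})$.
\end{theorem}

Thus the thickest point is asymptotically distributed according to $\mu_1$, independently of its thickness. For Brownian motion everything is explicit, and we also get the limit law of the quantity in \eqref{dprz}.

\begin{cor}\label{c-bm}
Let $\beta=2$, $d\geq3$, and
$$
\mathfrak m_\eps=2\log\tfrac1\eps+\tfrac d2\log\log\tfrac1\eps+\log\bigg[\frac{2(d-2)^2}{q_d^2\,\Gamma(d/2)}\Big(\frac{4(d-2)}d\Big)^{d/2}\bigg].
$$
Then $\P\{\frac12q_d^2\eps^{-2}M_\eps-\mathfrak m_\eps\leq y\}\to\exp(-\e^{-y})$ for every $y\in\R$. For $d=3$, moreover,
$$
\lim_{\eps\to0}\P\Big\{\frac{\pi^2}{8\eps^2}\sup_{|x|\leq1}\mu_\infty(B(x,\eps))-\mathfrak m_\eps\leq y\Big\}=\frac1{\cosh(\sqrt2\,\e^{-y/2})}.
$$
\end{cor}

Next comes the analogue of the Chung--Erd\H os--Sirao test.

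\begin{theorem}\label{t-test}
Let $\psi\colon(0,1]\to[1,\infty)$ be nonincreasing with $\psi(0+)=\infty$. The probability that $M_r>r^\beta\psi(r)$ for arbitrarily small $r$ is $0$ or $1$, according as
$$
\int_0^1a_{\psi(r)}^{-(d+1)}\,\e^{-\theta\psi(r)}\,\frac{\d r}{r^{1+\beta}}
$$
converges or diverges. For Brownian motion the integral is $\int_0^1\psi(r)^{(d+1)/2}\e^{-q_d^2\psi(r)/2}r^{-3}\,\d r$.
\end{theorem}

\begin{cor}\label{c-as}
Almost surely,
$$
\liminf_{\eps\to0}\frac{\theta\eps^{-\beta}M_\eps-\beta\log\frac1\eps}{\log\log\frac1\eps}=\frac d\alpha,\qquad
\limsup_{\eps\to0}\frac{\theta\eps^{-\beta}M_\eps-\beta\log\frac1\eps}{\log\log\frac1\eps}=\frac{d+1}\alpha+1 .
$$
\end{cor}

All of this is derived from a description of the cluster around a thick ball. Write
$$
A_t(g)=\int_0^tg(X_s)\,\d s,\qquad A(g)=A_\infty(g),\qquad \P_z^u=\P_z\{\,\cdot\mid A(f)>u\}.
$$
For $p=(h,s)\in\R^d\times(-1,\infty)$ let $f_p=(1+s)^{-\beta}\1_{B(h,1+s)}$. We identify $h$ with $(h,0)$. The profile of the cluster and its limit are
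$$
Y_u(p)=\theta\big(A(f_{a_up})-A(f)\big),\qquad Y(h)=\sqrt{2\theta b}\;\mathsf B(h)-\theta b|h|^\alpha .
$$

\begin{theorem}\label{t-prof}
There is $\delta_0\in(0,\frac18)$ such that the following holds.
\begin{itemize}
\item[(i)] For every $\xi>0$, $\ \limsup_{u\to\infty}\sup_z\E^u_z\exp\{\xi\sup_{|p|\leq1}Y_u(p)\}<\infty$.
\item[(ii)] Fix $R\geq1$ and let $\mathcal D_u=\{(h,s)\colon a_u|h|\leq2R,\ a_u|s|\leq\delta_0\}$. For a suitable $c_*>0$, let $\Theta_u$ be the smallest number $\Theta\geq1$ such that
$$
Y_u(p)\leq\Theta-c_*|p|,\qquad |Y_u(h)-Y_u(h')|\leq\Theta(1+|h|)\,|h-h'|^{\beta/8}
$$
for all $p,h,h'\in\mathcal D_u$ with $|h-h'|\leq1$. Then $\limsup_{u\to\infty}\sup_z\E_z^u\Theta_u^q<\infty$ for every $q$.
\item[(iii)] For any starting points $z=z_u$, the law of $\big(\theta(A(f)-u),(Y_u(h))_{h\in\R^d}\big)$ under $\P^u_z$ converges, as $u\to\infty$, to that of $(\mathsf E,Y)$, in the locally uniform topology.
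\end{itemize}
\end{theorem}

Theorem~\ref{t-prof} is proved in Section~\ref{s-prof}, Theorems~\ref{t-tail} and \ref{t-law} in Section~\ref{s-law}, and Theorem~\ref{t-test} and the corollaries in Section~\ref{s-test}.

\begin{remark}
The exponents can be understood as follows. Shifting a unit ball with occupation time $u$ by $h$ costs about $bu\kappa(|h|)$ of that time. So a cluster has width $a_u$, and a unit volume offers about $a_u^{-d}$ essentially different centers. In the integral test the radius varies as well, and this gives one more factor $a_u^{-1}$. The change at $\beta=1$ occurs because $\ph$ has a finite slope at the unit sphere only for $\beta>1$.
\end{remark}

\subsection{Review: exponential moments and moduli of continuity}\label{s-rev}

Put $\|g\|_G=\sup_xG|g|(x)=\sup_x\E_xA(|g|)$. Khas'minskii's lemma \cite{K59} says that
\begin{equation}\label{khas}
\sup_z\E_z\e^{A(|g|)}\leq(1-\|g\|_G)^{-1}\qquad\text{if }\|g\|_G<1.
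\end{equation}
We also use the multidimensional Garsia--Rodemich--Rumsey inequality \cite[p.~60]{SV79}. For the Young function $\e^{\xi x}-1$ and the modulus $r^\eta$ it gives the following statement.

\begin{lemma}\label{l-grr}
Let $\xi>0$ and $\eta\in(0,1)$, and let $F$ be continuous on the closed ball of radius $4$ in $\R^{d+1}$. The $\frac\eta2$-H\"older seminorm of $F$ on the concentric ball $B_2$ of radius $2$ is at most
$$
\frac{C_{d,\eta}}\xi\bigg[1+\log\bigg(1+\int_{B_2}\int_{B_2}\exp\Big\{\xi\frac{|F(p)-F(p')|}{|p-p'|^\eta}\Big\}\,\d p\,\d p'\bigg)\bigg].
$$
\end{lemma}

K\"onig and Mukherjee \cite{KM17} combined these two tools to get exponential bounds on the modulus of continuity of $x\mapsto\int_0^t|X_s-x|^{-1}\,\d s$ for Brownian motion in $\R^3$. We pass from exponential moments of H\"older quotients to uniform bounds in the same way. Here the moments are needed under the conditioned law, with the exact drift and the right order of the variance. They are supplied by Lemma~\ref{l-exp}.

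Below, $c$ and $C$ are positive constants whose values may vary. They never depend on levels, time horizons or starting points.

\section{Exponential estimates near a thick ball: Proof of Theorem \ref{t-prof}}\label{s-prof}

\noindent The function $\omega$ increases and $\omega(r)/r$ does not. Hence
\begin{equation}\label{kap}
\min\{\rho,\rho^2\}\leq u\kappa(a_u\rho)\leq\max\{\rho,\rho^2\},\qquad\text{and}\qquad\lim_{u\to\infty}u\kappa(a_u\rho)=\rho^\alpha .
\end{equation}
Also $\omega(r)\leq Cr^{\beta/2}$ for $r\leq1$. Put
$$
m(g)=\int g\ph^2,\qquad\gamma(h)=1-m(f_h).
$$
We begin with the deterministic input.

\begin{lemma}\label{l-phi}
The function $\ph$ is strictly decreasing in the radius, $b>0$, and
\begin{equation}\label{gam}
\gamma(h)\sim b\,\kappa(|h|)\quad(h\to0),\qquad |\gamma(h)-\gamma(h')|\leq C|h-h'|\,\omega(|h|\vee|h'|).
\end{equation}
There is $\delta_0\in(0,\frac18)$ such that, for every $R$ and some $c=c(R)$,
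\begin{equation}\label{drift}
m(f_p)\leq1-c\,\kappa(|p|)\qquad\text{for }|h|\leq2R,\ |s|\leq\delta_0 .
\end{equation}
\end{lemma}

\begin{proof}
Convolution with $G$ preserves the class of radial nonincreasing functions. Starting from $f$ and iterating $g\mapsto\theta fGg$, we get a sequence in this class that converges to $c_\ph f\ph$ in $L^2$. So $F=f(\ph-\ph(1))$ is in this class, too. Now
\begin{equation}\label{split}
\ph=\theta\ph(1)\,Gf+\theta\,GF,\qquad (Gf)'(r)=-\int_{\partial B}G(re_1-y)\,y_1\,\d y<0\quad(r\neq0,1),
\end{equation}
and therefore $\ph$ is strictly decreasing. By \eqref{phi}, for $|h|\leq1$,
\begin{equation}\label{modphi}
|\ph(x+h)-\ph(x)|\leq C\int_B|G(x+h-y)-G(x-y)|\,\d y\leq C\omega(|h|).
\end{equation}

The dilate $\ph_r=\ph(\cdot/r)$ satisfies $\ph_r=\theta r^{-\beta}G(\1_{B(0,r)}\ph_r)$. Pairing this with $f\ph$ gives $r^\beta\int_B\ph\ph_r=\int_{B(0,r)}\ph\ph_r$. Subtract $\int_B\ph\ph_r$, divide by $r-1$ and let $r\downarrow1$. The result is the Pohozaev-type identity
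\begin{equation}\label{poh}
d\,\Leb(B)\,\ph(1)^2=\beta .
\end{equation}

We claim that $k>0$ and
\begin{equation}\label{bdry}
\ph(1+s)/\ph(1)=1-(k+o(1))\operatorname{sgn}(s)\,\omega(|s|)\qquad(s\to0).
\end{equation}
If $\beta>1$, then $\nabla G$ is locally integrable, so $\ph$ is $C^1$. Moreover $r^{(d-\beta)/2}G(re_1-y)$ is a multiple of $(r+|y|^2/r-2y_1)^{-(d-\beta)/2}$, whose derivative at $r=1$ is negative for $y\in B$. Thus $r^{(d-\beta)/2}\ph(r)$ has a negative derivative at $1$, which means
\begin{equation}\label{kbig}
k>(d-\beta)/2\qquad(\beta>1).
\end{equation}
If $\beta\leq1$, choose $\eta\in(0,\beta)$ with $\beta+\eta\ne1$. By \eqref{modphi}, $F$ is $\eta$-H\"older. For $|x|\leq2$ and small $h$,
$$
GF(x+h)-GF(x)=\int_{|z|<4}\big(G(z+h)-G(z)\big)\big(F(x-z)-F(x)\big)\,\d z+O(|h|).
$$
This is $O(|h|^{\beta+\eta}+|h|)=o(\omega(|h|))$. As $r\to1$, the surface integral in \eqref{split} is asymptotic to the integral of $G(re_1-\cdot)$ over the unit disc in the tangent plane at $e_1$. That integral is asymptotic to $|r-1|^{\beta-1}/(\Gamma(\beta)\cos\frac{\pi\beta}2)$ if $\beta<1$, and to $\frac2\pi\log\frac1{|r-1|}$ if $\beta=1$. Integration in $r$ gives \eqref{bdry}.

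Let $p=(h,s)$, $r=1+s$ and $\Delta(p)=\int_{B\triangle B(h,r)}|\ph^2-\ph(1)^2|$. By monotonicity and \eqref{poh},
\begin{equation}\label{mid}
r^\beta\big(1-m(f_p)\big)=\Delta(p)-\Big[1+\tfrac\beta d(r^d-1)-r^\beta\Big].
\end{equation}
The bracket is $\frac12\beta(d-\beta)s^2+O(|s|^3)$. For small $p$, the sphere $\partial B(h,r)$ meets the ray in direction $n$ at radius $1+s+h\cdot n+O(|p|^2)$. Polar coordinates, \eqref{poh} and \eqref{bdry} give
$$
\Delta(p)=\kappa(|p|)\Big(\frac{2\beta k}\alpha\,\frac{\langle|s+h\cdot n|^\alpha\rangle}{|p|^\alpha}+o(1)\Big)\qquad(p\to0).
$$
For $s=0$ this is the first part of \eqref{gam}. The second part follows from \eqref{modphi} and $\gamma(h)-\gamma(h')=\int(f_{h'}-f_h)(\ph^2-\ph(1)^2)$.

If $\beta\leq1$, the bracket in \eqref{mid} is $o(\kappa(|p|))$. If $\beta>1$, then $\Delta(p)\sim\beta k(s^2+|h|^2/d)$ and we use \eqref{kbig}. In both cases \eqref{drift} holds near $p=0$. Outside any neighborhood of $0$, $\gamma$ is bounded below, being continuous and positive with limit $1$ at infinity. Since $|m(f_p)-m(f_h)|\leq C|s|$ uniformly in $h$ for $|s|\leq\frac12$, we obtain \eqref{drift} for small $\delta_0$.
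\end{proof}

The next lemma is the main estimate. It treats $g$ as a perturbation of the eigenvalue problem \eqref{phi}, with time measured by the clock $A_t(f)$.

\begin{lemma}\label{l-exp}
For all $u\geq0$ and $z\in\R^d$,
\begin{equation}\label{one}
c\leq\frac{\P_z\{A(f)>u\}}{\ph(z)\e^{-\theta u}}\leq C,
\end{equation}
and the ratio tends to $c_\ph$ as $u\to\infty$, uniformly in $z$. Further, there is $\eta_0\in(0,\frac12]$ with the following property. For each bounded, compactly supported Borel function $g$ with $\|g\|_G\leq\eta_0$ there are a number $\Lambda(g)$ and a function $\Phi_g$ such that
\begin{gather}
\Phi_g=G\big([(\theta-\Lambda(g))f+g]\Phi_g\big),\label{eig}\\
|\Phi_g/\ph-1|\leq C\|g\|_G\leq\tfrac12,\qquad|\Lambda(g)-m(g)|\leq C\|g\|_G\,m(|g|),\label{pert}\\
\E^u_z\,\e^{A(g)}\leq C\e^{\Lambda(g)u}\qquad(u\geq0).\label{lap}
\end{gather}
Finally, $\e^{-\Lambda(g)u}\,\E_z^u\,\e^{A(g)}\to1$ as $u\to\infty$ and $\|g\|_G\to0$, uniformly in $z$.
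\end{lemma}

\begin{proof}
Let $\tau_u=\inf\{t\colon A_t(f)>u\}$. Then $\{\tau_u<\infty\}=\{A(f)>u\}$, and $X_{\tau_u}\in\overline B$ on this event.

\emph{Step 1: a martingale.} Suppose that \eqref{eig} holds with $|\Phi_g|\leq C\ph$ and $\|g\|_G\leq\frac12$. Let $V$ be the function in square brackets. Then $\Phi_g(X_t)+A_t(V\Phi_g)$ is a martingale, and by integration by parts so is $\e^{A_t(V)}\Phi_g(X_t)$. Stopped at $\tau_u$, the latter is dominated by a multiple of $\e^{A(|g|)}$, which is integrable by \eqref{khas}. By transience $\Phi_g(X_t)\to0$. Hence
\begin{equation}\label{mart}
\E_z\big[\e^{A_{\tau_u}(g)}\Phi_g(X_{\tau_u});\,\tau_u<\infty\big]=\e^{-(\theta-\Lambda(g))u}\,\Phi_g(z).
\end{equation}

\emph{Step 2: mixing.} By \eqref{mart} with $g=0$, $\Lambda=0$ and $\Phi=\ph$,
$$
Q_sw(z)=\e^{\theta s}\ph(z)^{-1}\E_z[(\ph w)(X_{\tau_s});\,\tau_s<\infty]
$$
defines a semigroup of Markov kernels from $\R^d$ into $\overline B$. Starting in $\overline B$, we have $X_{1/2}\in B(0,\frac12)$ with probability at least $c$. The process killed on leaving $B$ has a continuous, strictly positive transition density \cite{CZ95,CS97}. This density is thus bounded below for times in $[\frac12,1]$ and points in $B(0,\frac12)$. We use it for the time $1-A_{1/2}(f)$ and get $Q_1(z,\d y)\geq c\,\1_{B(0,1/2)}(y)\,\d y$ for $z\in\overline B$. As $Q_1=Q_0Q_1$, this holds for all $z$. By Doeblin's theorem there is a probability measure $\nu$ with $\|Q_sw-\nu(w)\|_\infty\leq C\e^{-cs}\|w\|_\infty$.

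Put $S_gw=G(g\ph w)/\ph$. The symmetry of $G$ gives
\begin{equation}\label{sym}
m(f\,S_gw)=m(gw)/\theta .
\end{equation}
A time change shows that $Q:=\theta S_f$ equals $\int_0^\infty\theta\e^{-\theta s}Q_s\,\d s$. So $Q^nw\to\nu(w)$ uniformly and geometrically fast. By \eqref{sym}, $f\ph^2\,\d x$ is invariant under $Q$, and therefore it equals $\nu$. It follows that $I-Q$ has a bounded inverse on the bounded Borel functions with $\nu(w)=0$. The ratio in \eqref{one} is $Q_u(\1_{\overline B}/\ph)(z)$, and $\nu(1/\ph)=c_\ph$. This proves the first assertion.

\emph{Step 3: perturbation.} We have $G(|g|\ph)(x)\leq C\|g\|_G\,\ph(x)$. Indeed, where $1+|y|\geq\frac12(1+|x|)$ we have $\ph(y)\leq C\ph(x)$, and elsewhere $G(x-y)\ph(y)\leq C\ph(x)G(y)$. So $S_g$ has norm at most $C\|g\|_G$ on bounded functions, and $m(|g|)\leq C\|g\|_G$ by \eqref{sym}.

We look for $\Phi_g=\ph(1+w)$ with $\nu(w)=0$. Equation \eqref{eig} reads $(I-Q)w=S_{g-\Lambda f}(1+w)$. By \eqref{sym}, the right side has $\nu$-mean zero if we choose $\Lambda=m(g(1+w))$. With this choice, and for small $\eta_0$, the map
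$$
w\longmapsto(I-Q)^{-1}S_{g-\Lambda f}(1+w)
$$
is a contraction of $\{\nu(w)=0,\ \|w\|_\infty\leq\frac12\}$, and its values have norm at most $C\|g\|_G$. The fixed point gives \eqref{eig} and \eqref{pert}.

\emph{Step 4: conclusion.} Since $\Phi_g\geq c$ on $\overline B$, the strong Markov property at $\tau_u$, \eqref{khas}, \eqref{mart} and \eqref{one} give \eqref{lap}. For the last claim, fix $s$. By \eqref{khas}, Step 2 and \eqref{pert}, uniformly in $y\in\overline B$,
$$
\E_y[\e^{A(g)};\tau_s<\infty]=\P_y\{\tau_s<\infty\}+O(\|g\|_G)=c_\ph\e^{-\theta s}\Phi_g(y)\big(1+O(\e^{-cs}+\e^{\theta s}\|g\|_G)\big).
$$
Apply the strong Markov property and \eqref{mart} at $\tau_{u-s}$. With the same relative error, $\E_z[\e^{A(g)};\tau_u<\infty]$ equals $c_\ph\Phi_g(z)\e^{-\theta u}\e^{\Lambda(g)(u-s)}$. Divide by $\P_z\{\tau_u<\infty\}$, let $u\to\infty$ and $\|g\|_G\to0$, and then let $s\to\infty$.
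\end{proof}

\begin{proof}[Proof of Theorem \ref{t-prof}]
Write $a=a_u$ and $\bar A(p)=A(f_{ap})-u\,m(f_{ap})$, so that
\begin{equation}\label{dec}
Y_u(p)=\theta\big(\bar A(p)-\bar A(0)\big)-\theta u\big(1-m(f_{ap})\big).
\end{equation}

\emph{Increments.} A spherical shell of radius of order one and width $t\leq C$ meets any ball of radius $r$ in volume at most $Cr^{d-1}\min\{r,t\}$. So its indicator has $\|\cdot\|_G\leq C\omega(t)$. For $p,p'$ in a compact subset of $\R^d\times(-1,\infty)$ it follows that
$$
\|f_p-f_{p'}\|_G\leq C\omega(|p-p'|),\qquad m(|f_p-f_{p'}|)\leq C|p-p'|.
$$
If $ap$ and $ap'$ lie in such a set and $\rho=|p-p'|$, then \eqref{pert} and \eqref{lap} give
\begin{equation}\label{inc}
\E_z^u\exp\big\{\xi|\bar A(p)-\bar A(p')|\big\}\leq C\exp\big\{C\xi^2u\kappa(a\rho)\big\}\qquad\text{for }0\leq\xi\leq c/\omega(a\rho).
\end{equation}
By Kolmogorov's criterion, $\mu_\infty(B(h,r))$ is almost surely locally uniformly continuous on the dyadic points $(h,r)$. Every ball lies between two arbitrarily close dyadic balls. So $\bar A$ itself is continuous.

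Fix $\xi>0$. For $\rho\leq4$ and $u\geq u_0(\xi)$ we may use \eqref{inc} with $\xi\rho^{-\beta/4}$ in place of $\xi$. By \eqref{kap}, the right side is then bounded by a constant depending on $\xi$. For $j\in\mathcal D_u$, let $W_j$ be the $\frac\beta8$-H\"older seminorm of $\bar A$ on the ball of radius $2$ around $j$. Lemma~\ref{l-grr} bounds $\E^u_z\exp\{\xi W_j/C_{d,\beta/4}\}$. As $\xi$ is arbitrary,
\begin{equation}\label{W}
\limsup_{u\to\infty}\ \sup_z\sup_{j\in\mathcal D_u}\E_z^u\,\e^{\xi W_j}<\infty\qquad\text{for all }\xi>0 .
\end{equation}

\emph{Proof of (i).} By \eqref{dec} and \eqref{drift}, $\sup_{|p|\leq1}Y_u(p)\leq\theta W_0$ for large $u$.

\emph{Proof of (ii).} Let $j$ range over $\mathcal D_u\cap(d+1)^{-1/2}\Z^{d+1}$. Put
$$
n_j=1\vee u\kappa(a|j|)\geq|j|,\qquad U_j=\theta\big(|\bar A(j)-\bar A(0)|+W_j\big).
$$
From \eqref{inc} with $\xi=cn_j^{-1/2}$ and from \eqref{W}, we have $\E^u_zU_j^q\leq C_qn_j^{q/2}$ for all $q$. Given $p\in\mathcal D_u$, round its coordinates towards zero to get $j$ with $|p-j|\leq1$ and $|j|\leq|p|$. Then $u\kappa(a|p|)\geq\frac12(n_j+|p|)-1$. So \eqref{dec} and \eqref{drift} give, for some $c_*>0$,
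$$
Y_u(p)\leq(U_j-c_*n_j)_++2c_*-c_*|p| .
$$
For $q'>q$ we have $\E^u_z(U_j-c_*n_j)_+^q\leq Cn_j^{q-q'/2}$, which is summable over $j$ when $q'$ is large. Hence $\sup_j(U_j-c_*n_j)_+$ has bounded moments of all orders.

By \eqref{W} and a union bound, so has $\sup_jW_j/(1+|j|)$. By \eqref{gam}, $u|\gamma(ah)-\gamma(ah')|\leq C(1+|h|)|h-h'|$ for $|h-h'|\leq1$. In view of \eqref{dec}, this proves (ii).

\emph{Proof of (iii).} Tightness follows from (ii) and \eqref{one}. Let $h_0=0$ and $h_1,\dots,h_n\in\R^d$, and let $c_0,\dots,c_n$ be real numbers with sum $1$. Put $f_i=f_{ah_i}$, $\ph_i=\ph(\cdot-ah_i)$ and $g=\theta\sum_ic_if_i-\theta f$. Then $A(g)=\sum_{i\geq1}c_iY_u(h_i)$ and $\|g\|_G\to0$. The function $\Psi=\sum_ic_i\ph_i$ satisfies $\Psi=G(\theta\sum_ic_if_i\ph_i)$. Pairing \eqref{eig} with $\theta\sum_ic_if_i\ph_i$ gives
$$
\Lambda(g)\int f\,\Psi\,\Phi_g=\theta\sum_ic_i\int f_i(\Psi-\ph_i)\Phi_g=-\frac\theta2\sum_{i,j}c_ic_j\int(f_i-f_j)(\ph_i-\ph_j)\Phi_g .
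$$
The integral on the left tends to $1$. On the right, $(f_i-f_j)(\ph_i-\ph_j)\geq0$ because $\ph$ is decreasing, and $\Phi_g=(1+o(1))\frac12(\ph_i+\ph_j)$ uniformly on $B(0,2)$. So the integral on the right equals
$$
\frac{1+o(1)}2\int(f_i-f_j)(\ph_i^2-\ph_j^2)=(1+o(1))\,\gamma\big(a(h_i-h_j)\big).
$$
By \eqref{gam} and \eqref{kap},
$$
u\Lambda(g)\longrightarrow-\frac{\theta b}2\sum_{i,j\geq0}c_ic_j|h_i-h_j|^\alpha=\log\E\exp\Big\{\sum_{i\geq1}c_iY(h_i)\Big\}.
$$
For $s\geq0$, Lemma~\ref{l-exp} at level $u+s/\theta$ now shows that
$$
\E^u_z\big[\e^{A(g)};\,\theta(A(f)-u)>s\big]\longrightarrow\e^{-s}\,\E\exp\Big\{\sum_{i\geq1}c_iY(h_i)\Big\}.
$$
Since $c_1,\dots,c_n$ are arbitrary, this identifies the limit.
\end{proof}

\section{Counting the clusters: Proof of Theorems \ref{t-tail} and \ref{t-law}}\label{s-law}

\noindent Call $B(x,r)$ \emph{$u$-thick in $J$} if $\mu_J(B(x,r))>r^\beta u$. Let $E_J(\rho,u)$ be the event that some ball with radius in $[\rho,(1+\delta)\rho]$ is $u$-thick in $J$. The constant $\delta$ is fixed in the next lemma, which shows that a short piece of the path rarely produces two clusters.

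\begin{lemma}\label{l-two}
There are $\delta\in(0,\delta_0]$, $R\geq1$ and $\rho_0\in(0,1)$ such that the following holds for all $t,u\geq1$ and $J=[0,t]$.
\begin{itemize}
\item[(a)] Let $\mathrm{Far}(u)$ be the event that two balls with radii in $[1,1+\delta]$ and centers more than $R$ apart are $u$-thick in $J$. Then $\P(\mathrm{Far}(u))\leq Ct^2\e^{-(\theta+c)u}$.
\item[(b)] For $\rho\leq\rho_0$, $\ \P(E_J(1,u)\cap E_J(\rho,u))\leq Ct^2\rho^{-\beta}\e^{-(\theta+c)u}$.
\item[(c)] If the event $F$ is determined by the increments of $X$ in an interval $J'\subset J$ of length at most $1$, then $\P(E_J(1,u)\cap F)\leq Ct\e^{-cu}\,\P(F)$.
\end{itemize}
\end{lemma}

\begin{proof}
Put $\xi=\eta_0/\|f\|_G$ and $\theta'=\theta-\xi/4$. Since $\theta\|f\|_G\geq1$ by \eqref{phi}, we have $\theta'>0$. Choose $\delta\leq\delta_0$ so small that $r=1+2\delta$ satisfies $(\theta'+\xi)r^{-\beta}\geq\theta+\xi/2$. Let
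$$
g_x=r^{-\beta}\1_{B(x,r)},\qquad g'_{x'}=(r\rho)^{-\beta}\1_{B(x',r\rho)} .
$$
Call $(x,x')$ admissible if either $\rho\leq\rho_0$, or $\rho=1$ and $|x-x'|\geq R-1$. We claim that, for suitable $R$ and $\rho_0$,
\begin{equation}\label{joint}
\sup_z\E_z\exp\{\theta'A(g_x)+\xi A(g'_{x'})\}\leq C\qquad\text{for admissible pairs.}
\end{equation}
Translation and scaling turn $g_x$ into $f$ and $g'_{x'}$ into a function $g$ with $\|g\|_G=\|f\|_G$. In the two cases $m(g)\leq C\rho_0^{d-\beta}$ and $m(g)\leq CR^{2(\beta-d)}$, respectively. By \eqref{pert} we can thus arrange that $\Lambda(\xi g)\leq\xi/8$. Lemma~\ref{l-exp} gives $\E_z[\e^{\xi A(g)};A(f)>i]\leq C\e^{-(\theta-\xi/8)i}$. Multiply by $\e^{\theta'(i+1)}$ and sum over the integers $i\geq0$. Together with \eqref{khas} on $\{A(f)=0\}$, this proves \eqref{joint}.

Consider
$$
I=\int\!\!\int_{\rm admissible}\big(\e^{\theta'A_t(g_x)}-1\big)\big(\e^{\xi A_t(g'_{x'})}-1\big)\,\d x\,\d x' .
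$$
Expand both factors by the identity
\begin{equation}\label{duh}
\e^{A_t(V)}-1=\int_0^tV(X_s)\,\e^{A_t(V)-A_s(V)}\,\d s .
\end{equation}
At the later of the two times use the Markov property and \eqref{joint}, and then integrate the center belonging to that time over all of $\R^d$. Do the same at the earlier time, where only one exponential is left. This gives $\E I\leq Ct^2\rho^{d-\beta}$.

If $B(x_0,r_0)$ is $u$-thick in $J$ and $r_0\in[\rho,(1+\delta)\rho]$, then $A_t(g'_{x'})>r^{-\beta}u$ whenever $|x'-x_0|<\delta\rho$. The same holds for $g_x$, with $1$ in place of $\rho$. On the events in (a) and (b) we therefore have $I\geq c\rho^d\e^{(\theta+\xi/2)u}$. Markov's inequality proves (a) and (b).

For (c), let $A^\circ(g_x)$ be the integral of $g_x(X_s)$ over $J\setminus J'$. Then $A^\circ(g_x)\geq A_t(g_x)-1$. Expand $\e^{\xi A^\circ(g_x)}-1$ as in \eqref{duh}. The increments before, in and after $J'$ are independent. So \eqref{khas}, applied on either side of $J'$, gives
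$$
\int\E\big[\e^{\xi A^\circ(g_x)}-1;\,F\big]\,\d x\leq Ct\,\P(F).
$$
We conclude as before.
\end{proof}

From now on $R$ is as in Lemma~\ref{l-two}. Let $\sigma_x$ and $L_x$ be the first entrance time and the last exit time of the closed ball of radius $2R+2$ around $x$. Define $\sigma'_x$ and $L'_x$ in the same way for the radius $2R+3$. The index is dropped if $x=0$. After entering a ball, the process spends an expected time of at least $c$ within distance $1$ of that ball during the next unit of time. Lebesgue measure is invariant, and $X_s$ has a density bounded by $Cs^{-d/\beta}$. Hence, for every interval $J$,
\begin{equation}\label{hit}
\int\big(\P_z\{\sigma\in J\}+\P_z\{\sigma'\in J\}\big)\,\d z\leq C(1+|J|),\qquad\sup_y\P_y\{L'>s\}\leq Cs^{1-d/\beta}.
\end{equation}
Put
$$
\ell=u^{N-1},\qquad\mathcal S_u=\Big\{\sup_{|p|\leq a_u}A(f_p)>u\Big\},\qquad\chi_t(\d y)=\int\P_z\{\sigma\leq t,\ X_\sigma\in\d y\}\,\d z .
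$$

\begin{lemma}\label{l-loc}
As $u\to\infty$, uniformly in $|y|\leq2R+3$ and $v\in[\frac u2-1,u]$,
$$
\P^v_y\{L'>\ell\}\to0,\qquad\P_y(\mathcal S_u)\leq C\e^{-\theta u},\qquad\P_y(\mathcal S_u\cap\{L'>\ell\})=o(\e^{-\theta u}).
$$
Furthermore, $\chi_t(\ph)\sim\theta c_\ph t$ as $t\to\infty$.
\end{lemma}

\begin{proof}
Let $n=\lfloor v\rfloor$ and cut the time axis at $\tau_1,\dots,\tau_n$. Number the pieces by $i=0,\dots,n$. If $L'>\ell$, then one piece, its right endpoint included, contains a visit to the ball of radius $2R+3$ more than $\ell/(n+1)$ after its beginning. By the strong Markov property at both ends of that piece, \eqref{one} and \eqref{hit},
$$
\P_y\{A(f)>v,\ L'>\ell\}\leq C\sum_{i=0}^n\e^{-\theta i}\Big(\frac\ell{n+1}\Big)^{1-d/\beta}\e^{-\theta(v-i-1)}\leq Cu^{1-(N-2)(d-\beta)/\beta}\e^{-\theta v}.
$$
The exponent of $u$ is negative, which proves the first claim.

Let $O=\sup_{|p|\leq a_u}(A(f_p)-A(f))$. On $\mathcal S_u$, either $O>u/2$, or there is an integer $i\in[0,u/2]$ with $A(f)>u-i-1$ and $O\geq i$. We have $O\leq A(g)$ for $g=\sup_{|p|\leq a_u}|f_p-f|$, and $\|g\|_G\leq C\omega(a_u)\to0$. So $\P_y\{O>u/2\}=o(\e^{-\theta u})$ by \eqref{khas}. Since $a_u\leq a_{u-i-1}$, Theorem~\ref{t-prof}(i) gives $\P_y^{u-i-1}\{O\geq i\}\leq C\e^{-4\theta i}$. By the Cauchy--Schwarz inequality, for any event $F$,
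$$
\P_y(\mathcal S_u\cap F)\leq C\e^{-\theta u}\sum_{0\leq i\leq u/2}\e^{-\theta i}\,\P_y^{u-i-1}(F)^{1/2}+o(\e^{-\theta u}).
$$
This gives the second and third claims.

Finally, $\ph(X_s)+\theta A_s(f\ph)$ is a martingale, and $A_\sigma(f\ph)=0$. Optional stopping and integration over the starting point give
$$
\chi_t(\ph)=\theta c_\ph t+\int\E_z[\ph(X_t);\,\sigma\leq t]\,\d z .
$$
By \eqref{hit}, the last term is at most $Ct\sup_y\sup_{s\geq\sqrt t}\E_y\ph(X_s)+C\sqrt t=o(t)$.
\end{proof}

We now compute the probability that a time block contains a cluster. As in the sojourn method of Berman \cite{B92} and the harmonic mean formula of Aldous \cite{A89}, each center is weighted by the inverse volume of its cluster.

\begin{prop}\label{p-block}
We have $0<K<\infty$. As $u\to\infty$, uniformly in $t\in[u^N,2u^N]$,
\begin{equation}\label{block}
\P\Big\{\sup_xA_t(f_x)>u\Big\}\sim t\lambda(u).
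\end{equation}
Let $\mathrm{Cut}_n$ be the event that $A(f_x)>u-1$ and $\sigma_x\leq jt<L_x$ for some $x$ and some $j\in\{1,\dots,n\}$. Then $\P(\mathrm{Cut}_n)=o(nt\,a_u^{-d}\e^{-\theta u})$, uniformly in $t$ and $n$.
\end{prop}

\begin{proof}
We begin with $\mathrm{Cut}_n$. If $x$ and $j$ are as in its definition and $|x'-x|\leq a_u$, then the path $X-x'$ belongs to $\mathcal S_{u-1}$ and has $\sigma'\leq jt<L'$. For that path, either $\sigma'\in[jt-\ell,jt]$, or else $\sigma'\leq nt$ and $L'>\sigma'+\ell$. Integrate over $x'$ and use the strong Markov property at $\sigma'$. By \eqref{hit} and Lemma~\ref{l-loc},
$$
a_u^d\,\P(\mathrm{Cut}_n)\leq Cn\ell\,\e^{-\theta u}+nt\,o(\e^{-\theta u}).
$$
Since $\ell=o(t)$, the claim follows.

Let $E$ be the event in \eqref{block}. Fix $\eta\in(0,\theta]$, and put $v=u-\eta/\theta$ and $a=a_v\sim a_u$. Define
$$
w_x=\frac{\1\{A(f_x)>v,\ \sup_{|h|\leq R}A(f_{x+h})>u\}}{\Leb\{h\colon|h|\leq2R,\ A(f_{x+h})>v\}},\qquad Z=\int w_x\1\{L_x\leq t\}\,\d x,
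$$
with $0/0=0$.

\emph{Step 1: the weight.} Work under $\P^v_y$ and put $\mathsf E_v=\theta(A(f)-v)$. By \eqref{one}, $\mathsf E_v$ has bounded moments. If $w_0>0$, there is $h_*$ with $a|h_*|\leq R$ and $\mathsf E_v+Y_v(h_*)>\eta$. By Theorem~\ref{t-prof}(ii), $|h_*|\leq(\Theta_v+\mathsf E_v)/c_*$, and $\mathsf E_v+Y_v$ is positive on the ball around $h_*$ of radius
$$
\min\Big\{1,\Big(\frac\eta{\Theta_v(1+|h_*|)}\Big)^{8/\beta}\Big\}.
$$
So $a^dw_0\leq C_\eta(\Theta_v+\mathsf E_v)^C$, and $a^dw_0$ has bounded second moments.

By the same theorem, the set $\{h\in\mathcal D_v\colon\mathsf E_v+Y_v(h)>0\}$ lies in a ball whose radius is tight. The set $\{\mathsf E+Y>0\}$ is bounded as well, because $Y(h)\to-\infty$ as $|h|\to\infty$. Since $\mathsf E$ has a density and is independent of $Y$, almost surely $\Leb\{\mathsf E+Y=0\}=0$ and $\sup(\mathsf E+Y)\neq\eta$. Theorem~\ref{t-prof}(iii) therefore gives, uniformly in $y$,
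\begin{equation}\label{Heta}
\E^v_y[a^dw_0]\longrightarrow H_\eta:=\E\bigg[\frac{\1\{\sup(\mathsf E+Y)>\eta\}}{\Leb\{\mathsf E+Y>0\}}\bigg]\in(0,\infty).
\end{equation}

\emph{Step 2: the mean of $Z$.} By translation, $\E Z=\int\E_z[w_0;L\leq t]\,\d z$. The weight $w_0$ depends only on the path after $\sigma$. Hence
$$
\int\E_y[w_0;L\leq\ell]\,\chi_{t-\ell}(\d y)\leq\E Z\leq\int\E_y[w_0]\,\chi_t(\d y).
$$
By Lemma~\ref{l-loc} and the bound on second moments, the restriction $L\leq\ell$ does not change the limit \eqref{Heta}. Lemmas~\ref{l-exp} and \ref{l-loc} give
$$
\E Z\sim c_\ph\e^{-\theta v}a^{-d}H_\eta\,\chi_t(\ph)\sim\theta c_\ph^2\,\e^\eta H_\eta\;t\,a_u^{-d}\e^{-\theta u}.
$$
In the same way, $\E\int w_x^2\1\{L_x\leq t\}\,\d x\leq C_\eta ta^{-2d}\e^{-\theta u}$.

\emph{Step 3: comparison of $Z$ with $\1_E$.} The set $\mathcal V=\{x\colon A_t(f_x)>v\}$ is open, and $\Leb(\mathcal V)\leq\int A_t(f_x)\,\d x=t\Leb(B)$. Outside $\mathrm{Far}(v)$ its diameter is at most $R$, and then
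$$
w_x=\1_E\,\1_{\mathcal V}(x)/\Leb(\mathcal V)\qquad\text{whenever }L_x\leq t .
$$
Outside $\mathrm{Cut}_1$, every $x\in\mathcal V$ has $L_x\leq t$. Therefore
$$
\E Z-\E[Z;\mathrm{Far}(v)]\leq\P(E)\leq\E Z+\P(\mathrm{Far}(v))+\P(\mathrm{Cut}_1).
$$
The integrand of $Z$ vanishes outside $\mathcal V$. So the Cauchy--Schwarz inequality and Lemma~\ref{l-two}(a) give
$$
\E[Z;\mathrm{Far}(v)]\leq C_\eta\big(ta^{-2d}\e^{-\theta u}\big)^{1/2}\big(t^3\e^{-(\theta+c)u}\big)^{1/2}=o(\e^{-\theta u}).
$$
Thus $\P(E)/(ta_u^{-d}\e^{-\theta u})\to\theta c_\ph^2\e^\eta H_\eta$. The left side does not involve $\eta$, so $\e^\eta H_\eta$ is constant. Let $\eta\downarrow0$. By monotone convergence and the self-similarity of $\mathsf B$, the constant is $(\theta b)^{d/\alpha}\mathcal H$. This proves \eqref{block} and $0<K<\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t-tail}]
Write $T=nt$ with an integer $n$ and $t\in[u^N,2u^N]$, and divide $[0,T]$ into $n$ blocks of length $t$. The events that some unit ball is $u$-thick in a given block are independent. By \eqref{block}, their union has probability $(1+o(1))(1-\e^{-T\lambda(u)})$. This is the lower bound.

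Outside $\mathrm{Cut}_n$, a unit ball that is $u$-thick in $[0,T]$ collects all its occupation time in one block. So we get an upper bound by adding $\P(\mathrm{Cut}_n)=o(T\lambda(u))$. This suffices when $T\lambda(u)$ stays bounded. When $T\lambda(u)\to\infty$, the upper bound $1$ suffices.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t-law}]
Put $u(y)=s_\eps+\theta^{-1}(\log(Ka_{s_\eps}^{-d})+y)$. Then $\eps^{-\beta}\lambda(u(y))\to\e^{-y}$. Choose integers $n=n_\eps$ such that $t=\eps^{-\beta}/n\sim\frac32s_\eps^N$, and divide $[0,1]$ into $n$ equal blocks. Let $\zeta^j$ be defined like $\zeta_\eps(\R^d)$, using the occupation measure of the $j$-th block. Fix $y$. By scaling and \eqref{block},
$$
\Pi_\eps=\sum_{j\colon\zeta^j>y}\delta_{((j-1)/n,\,\zeta^j)}
$$
converges in law to a Poisson process $\Pi$ on $[0,1]\times(y,\infty)$ with intensity $\d s\otimes\e^{-\zeta}\d\zeta$.

Next we show that the path hardly moves during the blocks counted by $\Pi_\eps$. Let $\eta>0$, and divide a block into $\lceil t\rceil$ equal parts. If $X$ oscillates by more than $\eta$ in the block, then it oscillates by more than $\eta/\lceil t\rceil$ in one part. For a given part this has probability at most $C(\eps t/\eta)^\beta$. By Lemma~\ref{l-two}(c) and scaling,
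\begin{equation}\label{osc}
\P\{\text{some block has }\zeta^j>y\text{ and oscillation}>\eta\}\leq Cnt^2\e^{-cu(y)}(\eps t/\eta)^\beta\to0 .
\end{equation}

Construct $X'$ by replacing the increments in each block with $\zeta^j>y$ by an independent sample conditioned on $\zeta^j\leq y$. Then $X'$ is independent of $\Pi_\eps$. The number of replaced blocks is tight. The removed pieces are small by \eqref{osc}. The inserted pieces are small because the conditioning event has probability tending to one. So $\sup_{s\leq1}|X_s-X'_s|\to0$ in probability, and $(X,\Pi_\eps)\Rightarrow(X,\Pi)$ with $X$ and $\Pi$ independent.

Almost surely, at the times of $\Pi$ the path $X$ is continuous and avoids the boundaries of the $D_i$. Together with \eqref{osc} and $\P(\mathrm{Cut}_n)\to0$, this shows that, with probability tending to one,
$$
\zeta_\eps(D_i)\vee y=\max\{\zeta^j\colon X_{(j-1)/n}\in D_i\}\vee y\qquad\text{for all }i.
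$$
It also shows that the right sides converge, jointly with $X$, to the same functionals of $(X,\Pi)$. Given $X$, these limits are independent and have distribution functions $\exp\{-\mu_1(D_i)\e^{-\zeta}\}$ for $\zeta\geq y$. Since $y$ is arbitrary, the theorem follows.
\end{proof}

\section{Decoupling the scales: Proof of Theorem \ref{t-test}}\label{s-test}

\noindent Put $\lambda^*(u)=a_u^{-d-1}\e^{-\theta u}$. By \eqref{kap}, $a_u/a_{u'}\leq u'/u$ for $u'\geq u$, so $\lambda^*$ is eventually decreasing. Up to constants, it is the rate of clusters when the radius may vary.

\begin{lemma}\label{l-rad}
For large $u$, all $T\geq1$ and all $t\in[u^N,2u^N]$,
\begin{gather}
\P\{\text{some ball with radius in $[1,2]$ is $u$-thick in }[0,T]\}\leq CT\lambda^*(u),\label{up}\\
\P(E_{[0,t]}(1,u))\geq ct\lambda^*(u).\label{low}
\end{gather}
\end{lemma}

\begin{proof}
The process $X^{x,r}_s=(X_{r^\beta s}-x)/r$ has law $\P_{-x/r}$. On the event in \eqref{up}, there is a set of $(x,r)\in\R^d\times[1,2]$ of volume at least $ca_u^{d+1}$ for which $X^{x,r}\in\mathcal S_u\cap\{\sigma'\leq T\}$. By \eqref{hit} and Lemma~\ref{l-loc}, the expected volume of all such $(x,r)$ is at most $CT\e^{-\theta u}$. This gives \eqref{up}.

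For \eqref{low}, consider
$$
\mathcal G=\big\{A(f)>u,\ \ \Theta_u+\theta(A(f)-u)\leq C_0,\ \ L\leq2t/3\big\}.
$$
The first two conditions depend only on the path after $\sigma$. Take $C_0$ large. By Theorem~\ref{t-prof}(ii), \eqref{one} and Lemma~\ref{l-loc},
$$
\int\P_z(\mathcal G)\,\d z\geq\frac12\int\P_y\{A(f)>u\}\,\chi_{t/2}(\d y)\geq ct\e^{-\theta u}.
$$
Let $Z'$ be the volume of the set of $(x,r)\in\R^d\times[1,1+\delta]$ with $X^{x,r}\in\mathcal G$. Then $\E Z'\geq ct\e^{-\theta u}$. Since $(1+\delta)^\beta\leq\frac32$, each of these balls $B(x,r)$ is $u$-thick in $[0,t]$. In particular $Z'\leq Ct$.

Outside $\mathrm{Far}(u)$, any two of the balls have centers at most $R$ apart. Then $p=(x'-x,r'-r)/(ra_u)$ lies in $\mathcal D_u$, and the path $X^{x,r}$ has $Y_u(p)>-\theta(A(f)-u)$. By the definition of $\Theta_u$, this forces $|p|\leq C_0/c_*$. Hence
$$
\E Z'\leq Ca_u^{d+1}\,\P(E_{[0,t]}(1,u))+Ct\,\P(\mathrm{Far}(u)),
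$$
and \eqref{low} follows from Lemma~\ref{l-two}(a).
\end{proof}

\begin{proof}[Proof of Theorem \ref{t-test}]
By monotonicity, for any geometric sequence $r_n\downarrow0$, the integral in the theorem converges if and only if $\sum_nr_n^{-\beta}\lambda^*(\psi(r_n))$ does.

Suppose it converges, and take $r_n=2^{-n}$. By \eqref{up} and scaling, the probability that $M_r>r^\beta\psi(r)$ for some $r\in[r_{n+1},r_n]$ is at most $Cr_n^{-\beta}\lambda^*(\psi(r_n))$. The Borel--Cantelli lemma applies.

Suppose it diverges. Fix an integer $l\geq2N+1$ with $2^{-l/\beta}\leq\rho_0$, and put
$$
r_n=2^{-ln/\beta},\qquad s_n=\tfrac\beta\theta\log\tfrac1{r_n},\qquad u_n=\psi(r_n)\vee s_n,\qquad p_n=r_n^{-\beta}\lambda^*(u_n).
$$
The $u_n$ are nondecreasing. For large $n$ with $u_n=s_n$ we have $p_n\geq1$, so $\sum_np_n=\infty$. The terms with $u_n>2s_n$ have a finite sum. Thus the series still diverges over $\mathcal N=\{n\geq n_0\colon u_n\leq2s_n\}$, where $n_0$ is large. All indices below belong to $\mathcal N$, so $u_n$ is of order $n$.

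Let $t_n$ be the power of $2$ in $[u_n^N,2u_n^N)$. Let $\mathcal I_n$ be the partition of $[0,1]$ into dyadic intervals of length $t_nr_n^\beta$. For $n<n'$ we have $t_{n'}/t_n\leq2(2n'/n)^N\leq2^{l(n'-n)}$, so $\mathcal I_{n'}$ refines $\mathcal I_n$. For $I\in\mathcal I_n$ put $E_{n,I}=E_I(r_n,u_n)$. By Lemma~\ref{l-rad} and scaling,
$$
cp_n\leq\sum_{I\in\mathcal I_n}\P(E_{n,I})\leq Cp_n .
$$
Events with nonoverlapping intervals are independent. It remains to bound, for $n<n'$,
$$
V_{n,n'}=\sum_{I\in\mathcal I_n}\ \sum_{I'\in\mathcal I_{n'},\,I'\subset I}\P(E_{n,I}\cap E_{n',I'}).
$$

If $t_{n'}r_{n'}^\beta\leq r_n^\beta$, then Lemma~\ref{l-two}(c) gives $V_{n,n'}\leq Ct_n\e^{-cu_n}p_{n'}$. The sum of these terms over $n$ is at most $Cp_{n'}$.

Otherwise $2^{l(n'-n)}=(r_n/r_{n'})^\beta<t_{n'}$, which forces $n'\leq2n$ if $n_0$ is large. Also, $\mathcal I_{n'}$ has at most $r_n^{-\beta}\leq\e^{\theta u_n}$ elements. Since $u_{n'}\geq u_n$, Lemma~\ref{l-two}(b) gives
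$$
V_{n,n'}\leq\e^{\theta u_n}\cdot Ct_n^2t_{n'}\e^{-(\theta+c)u_n}\leq Cn^{3N}\e^{-cn}.
$$
These terms are summable over $n$ and $n'\leq2n$.

So $\Sigma_j=\sum_{n\leq j}\sum_{I\in\mathcal I_n}\1_{E_{n,I}}$ satisfies $\operatorname{Var}\Sigma_j\leq C(1+\E\Sigma_j)$ and $\E\Sigma_j\to\infty$. By Chebyshev's inequality and monotonicity, $\Sigma_j\to\infty$ almost surely. On $E_{n,I}$ there is $r\in[r_n,(1+\delta)r_n]$ with $M_r>r^\beta u_n\geq r^\beta\psi(r)$. This completes the proof.
\end{proof}

It remains to deduce the two corollaries.

\begin{proof}[Proof of Corollary \ref{c-bm}]
By Newton's theorem, $\ph(r)=\ph(1)r^{2-d}$ for $r\geq1$. So $k=d-2$ and $b=2(d-2)/d$. Let $S=2\pi^{d/2}/\Gamma(d/2)$ be the area of the unit sphere. Integrating $-\frac12\Delta\ph=\theta\ph$ over $B$ gives $\theta c_\ph=\frac12(d-2)S\ph(1)$, and \eqref{poh} says that $S\ph(1)^2=2$. Hence $\theta c_\ph^2=(d-2)^2S/q_d^2$, and
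$$
Ka_{s_\eps}^{-d}=\frac{(d-2)^2S}{q_d^2}\Big(\frac{4(d-2)}{\pi d}\log\frac1\eps\Big)^{d/2}.
$$
The first claim is now Theorem~\ref{t-law} with $D_1=\R^d$.

By scaling, Theorem~\ref{t-law} holds with $\mu_T$ in place of $\mu_1$ on both sides, for every fixed $T$. For bounded sets it extends to $T=\infty$ by transience. So the second probability converges to $\E\exp\{-\e^{-y}\mu_\infty(B)\}$. For $d=3$, $\mu_\infty(B)$ has the law of the exit time of one-dimensional Brownian motion from $(-1,1)$, see \cite{CT62}. Its Laplace transform at $s$ is $1/\cosh\sqrt{2s}$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c-as}]
For small $r$ let $\psi_\xi(r)=\theta^{-1}(\beta\log\frac1r+\xi\log\log\frac1r)$. Since $a_u=u^{-1/\alpha+o(1)}$, the integral in Theorem~\ref{t-test} converges for $\xi>1+(d+1)/\alpha$ and diverges for $\xi<1+(d+1)/\alpha$. This identifies the upper limit.

By Theorem~\ref{t-law}, the ratio in the corollary tends to $d/\alpha$ in probability. So its lower limit is at most $d/\alpha$. Now let $\xi<d/\alpha$. The independence of the blocks and \eqref{block} give, for some $\eta>0$ and small $r$,
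$$
\P\{M_r\leq r^\beta\psi_\xi(r)\}\leq\exp\{-\tfrac12r^{-\beta}\lambda(\psi_\xi(r))\}\leq\exp\{-(\log\tfrac1r)^\eta\}.
$$
This is summable along $r_n=\e^{-\sqrt n}$. Almost surely, for large $n$ and $r\in[r_{n+1},r_n]$, we thus have
$$
r^{-\beta}M_r\geq(r_{n+1}/r_n)^\beta\,\psi_\xi(r_{n+1})\geq\psi_\xi(r)-C .
$$
So the lower limit is at least $\xi$.
\end{proof}

\end{document}
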